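\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Eb}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\Nb}{\mathbb N}
\newcommand{\D}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\stem}{\mathrm{stem}}

\begin{document}
\title{Locating the Root of Beta-Splitting Trees\\ via Homogeneous Fragmentations and Renewal Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every $\beta>-2$, how accurately the root of a beta-splitting tree with $n$ leaves can be recovered from the unrooted tree. Let $K_n(\eps)$ be the least size of a set of edges which contains the root with probability $1-\eps$. For $\beta>-1$ it is bounded in $n$, and we find the sharp asymptotics of its logarithm as $\eps\downarrow0$. At the critical value $\beta=-1$ it equals $(\log n)^{3+o(1)}$. For $-2<\beta<-1$ it equals $n^{d+o(1)}$, where, with $\alpha=-\beta-1$,
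\[
d=2\alpha+\frac{\Gamma(1-\alpha)}{\Gamma(\alpha)\Gamma(1-2\alpha)}.
\]
In the last two regimes we also identify the Gaussian second-order term.

The formula for $d$ comes from a theorem on general binary fragmentations with a power-law dislocation density. For these there is a sharp threshold: boundedly many edges suffice exactly when a relative entropy exceeds the drift of a certain subordinator. We then prove a rigidity theorem. Under a mild moment condition, every sampling-consistent Markov branching model other than the uniform one reveals its root to within $n^{1-\delta}$ edges.

An appendix proves the conjecture of Chorbadzhiyska, Minchev and Savov on the nonreal zeros of the Laplace exponent of the tagged fragment.
\end{abstract}

\tableofcontents

\section{Introduction}

Aldous's beta-splitting model \cite{Ald} is a family of laws on rooted binary cladograms, indexed by $\beta>-2$. A clade of $a+b$ leaves breaks into two given sets of $a$ and $b$ leaves with probability proportional to $\Gamma(a+\beta+1)\Gamma(b+\beta+1)$, and the two sets then evolve independently. The value $\beta=0$ is the Yule model and $\beta=-3/2$ is the uniform, or PDA, model. Published phylogenies tend to lie near the critical value $\beta=-1$; see \cite{BF}.

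Much of the recent work on the model concerns distances from the root. Aldous and Pittel \cite{AP} and Aldous and Janson \cite{AJ} analysed the heights of leaves at $\beta=-1$. Chorbadzhiyska, Minchev and Savov \cite{CMS} treated the whole family through the tagged fragment of a homogeneous fragmentation. Ma \cite{Ma} found the first order of the maximal discrete height in the critical case.

In applications, however, the root is usually not observed: under a time-reversible substitution model with no molecular clock, sequence data identify only the unrooted tree. This raises a basic question about the model. \emph{How much does the unrooted tree know about its root?}

The answer was known for two members of the family. Under the PDA model the root lies on a uniformly random edge. Under the Yule model, Steel and McKenzie \cite{SM} showed that it can be approximately located however large the tree is. More generally, Steel \cite{Ste} proved that PDA is the only sampling-consistent model with an exactly uniform root, and Haas, Pitman and Winkel \cite{HPW} proved a continuum counterpart for fragmentation trees. These two theorems do not say how much information the shape carries.

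Quantitative results exist for growing trees \cite{SZ,BDL}. For uniform attachment and for growth on regular trees, the optimal confidence sets have size $\exp(\Theta(\sqrt{\log(1/\eps)}))$ \cite{ABFKLT}. We know of no corresponding result for any $\beta\le-1$ other than $-3/2$. In this range the root is far from the centre of the tree.

We work with general binary fragmentations without erosion. A \emph{dislocation measure} is here a nonzero measure $\nu$ on $(0,1)$ which is invariant under $x\mapsto1-x$ and integrates $x(1-x)$. Put
\begin{equation}\label{eq:rates}
r(a,b):=\int_0^1x^a(1-x)^b\,\nu(\D x),\qquad
\phi(z):=\int_0^1(1-x^z)\,x\,\nu(\D x),\qquad
\lambda_m:=\phi(m-1).
\end{equation}
A clade of size $a+b$ splits into two given sets of sizes $a$ and $b$ with probability
\[
q(a,b):=r(a,b)/\lambda_{a+b}.
\]
Beta-splitting corresponds to $\nu_\beta(\D x)=x^\beta(1-x)^\beta\D x$, and $\phi$ is then the Laplace exponent $\phi_\beta$ of \cite{CMS}.

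Generate the tree on $[n]$ and suppress its root vertex. This leaves an unrooted tree $T_n$ with $2n-3$ edges, one of which, $\rho$, carried the root. For $\eps\in(0,1)$, define
\[
K_n(\eps):=\min\bigl\{K:\ \P(\rho\in\mathcal S(T_n))\ge1-\eps\text{ for some rule $\mathcal S$ returning at most $K$ edges}\bigr\}.
\]
By exchangeability, the labels serve only to break ties.

Let us describe the mechanism behind our results. Walk from an edge towards the centre of the tree and record the sizes of the subtrees that branch off. If the walk starts at the root, these sizes are almost independent and identically distributed. If it starts at a typical leaf, they are the parts of the regenerative composition generated by the tagged fragment, as in \cite[Appendix~C]{CMS}. The root is thus a planted path among many decoys, and $K_n$ counts the decoys which imitate it. We obtain exact formulas for this count in terms of a renewal sequence.

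Several ideas are borrowed. Conditioning on a spine to bound a likelihood ratio goes back to Lyons \cite{Lyo}. Our threshold is analogous to the one for planted paths in \cite{ACHZ}. For $\beta>-1$ we use a version of the product score of \cite{SZ,BDL}. The reversible regenerative compositions were classified by Gnedin and Pitman \cite{GP}, and we reprove the simple case that we need.

\section{Results}\label{sec:results}

We first state the result for beta-splitting trees, then the two theorems on general dislocation measures, and finally the result on zeros. We write $z_\eps$ for the standard normal quantile of order $1-\eps$, and $\psi$ for the digamma function.

\subsection{The beta-splitting family}

For $\beta>-1$, put
\begin{equation}\label{eq:m}
m_\beta(t):=\frac{2B(\beta+1+t,\beta+1)}{B(\beta+1,\beta+1)}=1-\frac{\phi_\beta(t-1)}{\phi_\beta(\infty)},
\qquad
\gamma_\beta:=\int_0^1\log m_\beta(t)\,\D t.
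\end{equation}

\begin{theorem}[Phase diagram for root recovery]\label{thm:beta}
For the beta-splitting model, the following hold.
\begin{enumerate}[(i)]
\item If $\beta>-1$, then $K_n(\eps)$ is bounded in $n$. If $K(\eps)$ denotes either its lower or its upper limit as $n\to\infty$, then
\[
\log K(\eps)\sim2\sqrt{\frac{\gamma_\beta}{\beta+1}\log\frac1\eps},\qquad\text{as }\eps\downarrow0.
\]
\item If $\beta=-1$, then for every fixed $\eps$, as $n\to\infty$,
\[
\log K_n(\eps)=3\log\log n+(z_\eps+o(1))\sqrt{2\log\log n}.
\]
\item If $-2<\beta<-1$ and $\alpha:=-\beta-1\ne1/2$, then for every fixed $\eps$, as $n\to\infty$,
\[
\log K_n(\eps)=d\log n+(\sigma z_\eps+o(1))\sqrt{\log n},
\]
where
\[
d=2\alpha+\frac{\Gamma(1-\alpha)}{\Gamma(\alpha)\Gamma(1-2\alpha)}\in(0,1),
\qquad
\sigma^2=2(d-2\alpha)^2\bigl(\psi(1)-\psi(\alpha)\bigr).
\]
\end{enumerate}
In the remaining case $\beta=-3/2$, the root is uniform and $K_n(\eps)=\lceil(1-\eps)(2n-3)\rceil$.
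\end{theorem}

\begin{remark}
For the Yule model, $\gamma_0=1-\log2$. The exponent $d$ tends to $0$ at both ends of $(-2,-1)$ and to $1$ at $\beta=-3/2$. It is about $0.691$ at $\beta=-5/4$ and about $0.665$ at $\beta=-7/4$. In terms of the tagged fragment,
\[
d=2\alpha-\frac{\phi_\beta(2\alpha-1)}{\phi_\beta'(2\alpha-1)}.
\]
\end{remark}

\subsection{A recovery threshold}

We call $\nu$ \emph{regular of index} $\alpha\in(0,1)$ if
\[
\nu(\D x)=f(x)\,(x(1-x))^{-1-\alpha}\D x,
\]
where $f$ is symmetric, strictly positive and Lipschitz on $[0,1]$. Multiplying $\nu$ by a constant does not change the tree, so we assume $f(0)=f(1)=1$. Define
\[
\Pi^*(\D x):=x^{\alpha-1}(1-x)^{-1-\alpha}\D x,\qquad R(x):=x^{1-2\alpha}f(x).
\]
Thus $R$ is the density, with respect to $\Pi^*$, of the jump measure $x\,\nu(\D x)$ of the tagged fragment. The measure $\Pi^*$ plays the same role for the path leading to the root. Put
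\begin{equation}\label{eq:H}
H:=\int(R-1-\log R)\,\D\Pi^*,\qquad
\mu:=-\int\log x\ \Pi^*(\D x)=\frac{\pi}{\alpha\sin\pi\alpha},\qquad
d:=1-\frac H\mu,
\end{equation}
and
\begin{equation}\label{eq:F}
F(x):=\log f(x)+(d-2\alpha)\log x,\qquad\sigma^2:=\frac1\mu\int F^2\,\D\Pi^*.
\end{equation}

\begin{theorem}[Threshold for regular dislocation measures]\label{thm:regular}
Let $\nu\ne\nu_{-3/2}$ be regular. Then $H>0$ and $\sigma>0$, and for every fixed $\eps$:
\begin{enumerate}[(i)]
\item if $H<\mu$, then $\log K_n(\eps)=d\log n+(\sigma z_\eps+o(1))\sqrt{\log n}$;
\item if $H=\mu$, then $\log K_n(\eps)=(\sigma z_{\eps/2}+o(1))\sqrt{\log n}$;
\item if $H>\mu$, then $\sup_nK_n(\eps)<\infty$.
\end{enumerate}
\end{theorem}

All three cases occur for every $\alpha$. Indeed, $H<\mu$ for $f\equiv1$, while $H$ increases without bound when $f$ is lowered towards zero on a fixed interval. In case (iii) a bounded set suffices, although the root is at distance of order $n^\alpha$ from the centre.

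\subsection{Rigidity of the uniform model}

The next theorem needs no density and no regular variation.

\begin{theorem}[Only the uniform model hides its root]\label{thm:rigid}
Suppose that
\begin{equation}\label{eq:moment}
\int_0^1(x(1-x))^{1-\eta}\,\nu(\D x)<\infty\qquad\text{for some }\eta\in(0,1).
\end{equation}
If $\nu$ is not a multiple of $\nu_{-3/2}$, then there is $\delta>0$ such that, for every $\eps$, we have $K_n(\eps)\le n^{1-\delta}$ for all large $n$.
\end{theorem}

Condition \eqref{eq:moment} with $\eta=0$ is part of the definition of a dislocation measure. We do not know whether the theorem holds under that assumption alone.

\subsection{Zero structure for positive beta}

The residue expansions in \cite{CMS} are indexed by the zeros of the meromorphic function $\phi_\beta$. For noninteger $\beta>0$, it is shown there that the number of nonreal zeros equals $\lfloor\beta\rfloor$ when $\lfloor\beta\rfloor$ is even, and is at most $\lfloor\beta\rfloor+1$ when $\lfloor\beta\rfloor$ is odd. It is conjectured in \cite[Section~3.2.1]{CMS} that the latter bound is attained. The following result confirms this and is independent of the rest of the paper.

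\begin{theorem}[Nonreal zeros]\label{thm:zeros}
If $\beta>0$ is noninteger and $\lfloor\beta\rfloor$ is odd, then $\phi_\beta$ has exactly $\lfloor\beta\rfloor+1$ nonreal zeros, counted with multiplicity, and all its real zeros are simple.
\end{theorem}

\section{Framework}\label{sec:framework}

\subsection{Markov branching trees}

The probability $P(t)$ of a rooted leaf-labelled tree $t$ is the product of the factors $q(a,b)$ over its branch points. The model is \emph{sampling consistent}: the tree induced on a subset of the labels follows the same model; see \cite{HMPW,MPW}. Directly from \eqref{eq:rates},
\begin{equation}\label{eq:consistency}
r(a,b)=r(a+1,b)+r(a,b+1),\qquad\lambda_{m+1}=\lambda_m+r(m,1),\qquad\lambda_1=0.
\end{equation}
We attach an extra edge, the \emph{stem}, above the root of a rooted tree. A rooted tree with $s$ leaves then has $2s-1$ edges. The \emph{sides} of an edge of $T_n$ are the two sets of labels which it separates.

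The \emph{tagged chain} records the sizes of the clades containing a given leaf. In continuous time it jumps from $j$ to $k<j$ at rate $\binom{j-1}{k-1}r(k,j-k)$, and its total jump rate is $\lambda_j$.

The \emph{spine} is the sequence of clades $[n]=B_0\supset B_1\supset\cdots$, where $B_j$ is the larger child of $B_{j-1}$, with ties broken arbitrarily. The subtree $O_j$ on the other child is the $j$th \emph{offshoot}. We write $a_j$ for its size and put $s_j:=a_1+\dots+a_j$. Given that $|B_{j-1}|=m$, the probability that $a_j=a$ is
\[
p_m(a):=\binom ma q(a,m-a),\qquad\text{for }a<m/2.
\]
Given their sizes, the offshoots are independent trees with law $P$, and the labels are allocated to them uniformly.

\subsection{The posterior law of the root}

Let $T^e$ be the tree $T=T_n$ rooted on the edge $e$. The posterior law of $\rho$ and its information content are
\[
\varpi(e):=\frac{P(T^e)}{\sum_{e'}P(T^{e'})},\qquad\mathcal I_n:=-\log\varpi(\rho).
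\]
The following observation is standard in source coding.

\begin{lemma}\label{lem:quantile}
If $(\mathcal I_n)$ is tight, then $K_n(\eps)$ is bounded in $n$. Suppose instead that $c_n\to\infty$ and that $(\mathcal I_n-b_n)/c_n$ converges in law to a variable with a continuous distribution function and a unique quantile $\xi$ of order $1-\eps$. Then $\log K_n(\eps)=b_n+(\xi+o(1))c_n$.
\end{lemma}

\begin{proof}
At most $e^v$ edges have posterior probability at least $e^{-v}$, and they contain $\rho$ with probability $\P(\mathcal I_n\le v)$. Conversely, a rule returning at most $K$ edges succeeds with probability at most $\P(\mathcal I_n\le v)+Ke^{-v}$.
\end{proof}

We also use the martingale functional central limit theorem \cite{Hel} in the following form. Consider square-integrable martingales observed at increasing families of stopping times indexed by $t\in[0,1]$. If their predictable variations converge in probability to $\sigma^2t$, and the expected sums of the cubes of their absolute increments tend to zero, then they converge weakly to $\sigma$ times a Brownian motion.

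\subsection{The renewal model}

Fix a level $N$ and a probability law $p$ on $\Nb$ which is positive on $[1,N]$. In the \emph{renewal model}, the sizes $a_1,a_2,\dots$ are independent with law $p$. Given the sizes, the $O_j$ are independent trees with law $P$. Put
\[
u(s):=\sum_{j\ge0}\P(s_j=s),\qquad g(s):=\frac{u(s)}{p(s)},\qquad J=J(N):=\max\{j\ge0:s_j\le N\}.
\]
Let $t_1:=O_1$, and let $t_j$ be the rooted tree whose two root subtrees are $t_{j-1}$ and $O_j$, with its leaves labelled uniformly at random. We write $\rho$ for the stem of $t_1$, which is an edge of every $t_j$.

Conversely, an edge $e$ of a rooted tree $t$ determines such a sequence. Here $O_1$ is the subtree below $e$, and $O_2,\dots,O_j$ are the subtrees which branch off the path from $e$ to the stem. With $a_i$ the size of $O_i$, define
\[
W(t,e):=\prod_{i=1}^ja_i!\,p(a_i)\,P(O_i).
\]
Our three basic quantities are
\[
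Y_j:=\sum_{e\in t_j}\frac{W(t_j,e)}{W(t_j,\rho)},\qquad
w_j:=\frac{W(t_j,\stem)}{W(t_j,\rho)},\qquad
V_j:=w_j\,g(s_j).
\]

\section{Probabilistic arguments}\label{sec:proofs}

We first show that $\mathcal I_n$ is essentially $\log Y_J$, and we bound $Y_J$ on both sides by functionals of the renewal process alone. We then treat the regular, critical and finite cases, and finally prove Theorem~\ref{thm:rigid}. The constant $C$ may change from line to line.

\subsection{Reduction to the renewal model}

\begin{lemma}[Renewal identities]\label{lem:renewal}
In the renewal model, the following hold.
\begin{enumerate}[(i)]
\item The sequence $(Y_j)$ is nondecreasing. On $\{J\ge1\}$, the conditional probability of the true position of $\rho$ given $t_J$ is $1/Y_J$.
\item We have $w_1=1$ and, with $\omega(a):=a!\,p(a)$,
\[
\frac{w_j}{w_{j-1}}=\frac{\omega(s_j)\,q(a_j,s_{j-1})}{\omega(a_j)\,\omega(s_{j-1})}.
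\]
\item For $j\ge1$,
\[
\Eb[Y_j\mid a_1,a_2,\dots]=g(a_1)+\sum_{i=2}^j\bigl(w_i+w_{i-1}g(a_i)\bigr).
\]
\item For $\zeta>0$, we have $\P(J\ge1,\ Y_J\le\zeta V_J)\le\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing over the compositions of $s$ and the allocations of labels gives
\begin{equation}\label{eq:sumW}
\sum_{t}\sum_{e\in t}W(t,e)=s!\,u(s),
\end{equation}
where $t$ ranges over the rooted trees on $[s]$. The event $\{s_J=s\}$ says that the walk visits $s$ and that its next step exceeds $N-s$. Given this event, the pair $(t_J,\rho)$ therefore has law $W/(s!\,u(s))$. This proves the second claim in (i).

Since $W(t,\stem)=\omega(s)P(t)$, we also have
\[
\frac{Y_J}{V_J}=\frac{\sum_eW(t_J,e)}{s!\,u(s)\,P(t_J)}.
\]
This is the likelihood ratio of the conditional law of $t_J$ with respect to $P$. Under the former law it is at most $\zeta$ with probability at most $\zeta$, which is (iv). Part (ii) follows from $P(t_j)=q(a_j,s_{j-1})P(t_{j-1})P(O_j)$.

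Passing from $t_{j-1}$ to $t_j$ multiplies the weights of all old edges by the same factor. Hence $Y_j-Y_{j-1}$ is the contribution of the new edges, and it is nonnegative. The new stem contributes $w_j$, and an edge $e$ of $O_j$ contributes
\[
w_{j-1}\frac{W(O_j,e)}{\omega(a_j)P(O_j)}.
\]
By \eqref{eq:sumW}, the sum of these terms over $e$ has conditional mean $w_{j-1}g(a_j)$. The same computation gives $g(a_1)$ for $Y_1$, and (iii) follows.
\end{proof}

\begin{proposition}[Localisation]\label{prop:reduction}
Let $1\le y\le N/2$ and $N\le n/4$, and put
\[
\epsilon_1:=\Eb[J+1]\max_{n-N\le m\le n}\ \sum_{a\le N}|p_m(a)-p(a)|,\qquad
\epsilon_2:=\frac{p((N/2,\infty))}{p([y,\infty))}.
\]
The tree on $[n]$ can be coupled with the renewal model so that, for every $\zeta\in(0,1)$, with probability at least $1-7\epsilon_1-\epsilon_2-\zeta n/y$,
\[
s_J\ge y\qquad\text{and}\qquad\frac{Y_J}4\le\frac1{\varpi(\rho)}\le\frac{4Y_J}\zeta.
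\]
\end{proposition}

\begin{proof}
Two sides of size at most $N$ are nested or disjoint. Call the maximal ones \emph{cells}. They are disjoint and are determined by $T_n$. We regard each cell as a rooted tree, whose stem is the edge that cuts it off.

Define $J$ for the true spine as in the renewal model. The root lies in a cell exactly when $J\ge1$, and that cell is then $A:=[n]\setminus B_J$. Let $t$ be the tree on $A$, relabelled in increasing order.

For an edge $e$ in a cell, $P(T^e)$ is the product of a function of the cell and $e$, and a function of the rest of the tree. Consequently,
\[
\varpi(\rho)=\varpi(A)\,\varpi(\rho\mid t),
\]
where $\varpi(A)$ is the posterior mass of the edges of the cell, and $\varpi(\cdot\mid t)$ is the conditional law of $\rho$ given $t$. There are at most $n/y$ cells of size at least $y$, so
\[
\P\bigl(|A|\ge y,\ \varpi(A)<\zeta\bigr)\le\zeta n/y.
\]

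Coupling step by step until the level $N$ is exceeded shows that the laws $\mathsf Q$ and $\mathsf Q^*$ of $(t,\rho)$ in the two models are within $\epsilon_1$ in total variation. Here the event $\{J=0\}$ is treated as a single extra state. The sets $\{\mathsf Q<\mathsf Q^*/2\}$ and $\{\mathsf Q>2\mathsf Q^*\}$ have $\mathsf Q^*$-measure at most $2\epsilon_1$ and $\epsilon_1$, respectively. The same is true for the marginal laws of $t$. Outside an event of probability $7\epsilon_1$, the two pairs therefore coincide, and $\varpi(\rho\mid t)$ is within a factor $4$ of $1/Y_J$.

Finally, if $s_J<y$ in the renewal model, then the first step of size at least $y$ exceeds $N/2$. This has probability $\epsilon_2$.
\end{proof}

\subsection{Regular dislocation measures}

Let $\nu$ be regular and put $c:=\alpha/\Gamma(1-\alpha)$. The beta integral gives
\begin{equation}\label{eq:Pistar}
\int(1-x^z)\,\Pi^*(\D x)=\frac{\Gamma(z+\alpha)}{c\,\Gamma(z)},\qquad\text{for }z>-\alpha.
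\end{equation}
Differentiating at $z=0$, we find $\mu=\Gamma(\alpha)/c$ and $\int(\log x)^2\,\Pi^*(\D x)=2\mu(\psi(1)-\psi(\alpha))$. Define
\[
A:=\int(R-1)\,\D\Pi^*,\qquad
\Lambda_m:=\frac{\Gamma(m-\alpha)}{c\,\Gamma(m-2\alpha)},\qquad
\bar f(a,b):=\frac{r(a,b)}{B(a-\alpha,b-\alpha)}.
\]
By \eqref{eq:H} and \eqref{eq:F},
\begin{equation}\label{eq:balance}
(d-2\alpha)\mu=\int\log f\,\D\Pi^*-A,\qquad\text{that is,}\qquad\int F\,\D\Pi^*=A.
\end{equation}
Next, $\lambda_m=\int(1-x^{m-1})R\,\D\Pi^*$ and $|f(x)-1|\le C(1-x)$. Hence \eqref{eq:Pistar} with $z=m-2\alpha$ gives
\begin{equation}\label{eq:lambda}
\lambda_m-\Lambda_m=A-\int x^{m-2\alpha}(f-1)\,\D\Pi^*=A+O(m^{\alpha-1}).
\end{equation}
The number $\bar f(a,b)$ is the mean of $f$ under the $\mathrm{Beta}(a-\alpha,b-\alpha)$ law. It is bounded away from $0$ and $\infty$, and the mean and variance of that law give
\begin{equation}\label{eq:fbar}
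\Bigl|\bar f(a,b)-f\Bigl(\frac b{a+b}\Bigr)\Bigr|\le C\,\frac{\sqrt{a\wedge b}}{a+b}.
\end{equation}

For $p$ we take the law with generating function $1-(1-t)^\alpha$. Then
\[
p(a)=\frac{c\,\Gamma(a-\alpha)}{a!},\qquad
u(s)=\frac{\Gamma(s+\alpha)}{\Gamma(\alpha)\,s!}\asymp s^{\alpha-1},\qquad
g(s)\asymp s^{2\alpha}.
\]
For $a\le m/3$,
\[
\frac{p_m(a)}{p(a)}=\frac{\Gamma(m-a-\alpha)\,m!}{(m-a)!\,\Gamma(m-\alpha)}\,\bar f(a,m-a)\,\frac{\Lambda_m}{\lambda_m}
=1+O\Bigl(\frac am+m^{-\alpha}\Bigr).
\]
Take $N=\delta n$ and $y=\delta'n$ in Proposition~\ref{prop:reduction}. Since $\Eb[J+1]=O(N^\alpha)$, we get $\epsilon_1\le C\delta^\alpha$ and $\epsilon_2\le C(\delta'/\delta)^\alpha$. Choosing $\delta$, then $\delta'$, and then $\zeta$ small, we obtain the following statement.
\begin{equation}\label{eq:close}
\parbox{0.85\textwidth}{For every $\epsilon>0$ there are $\delta$ and $C$ such that, for all large $n$, under a coupling, $|\mathcal I_n-\log Y_{J(\delta n)}|\le C$ with probability at least $1-\epsilon$.}
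\end{equation}

Lemma~\ref{lem:renewal}(ii) now reads
\begin{equation}\label{eq:wregular}
\frac{w_j}{w_{j-1}}=\bar f(a_j,s_{j-1})\,\frac{\Lambda_{s_j}}{\lambda_{s_j}}.
\end{equation}
For $s\ge1$ and a step $a$ with law $p$, put
\[
\xi:=\log(1+a/s),\qquad
\Delta=\Delta(s,a):=\log\bar f(a,s)+\log\frac{\Lambda_{s+a}}{\lambda_{s+a}}+(2\alpha-d)\,\xi.
\]

\begin{lemma}[One-step estimates]\label{lem:step}
There is $\eta>0$ such that, uniformly in $s\ge1$,
\begin{align*}
\Eb\xi&=c\mu s^{-\alpha}+O(s^{-\alpha-\eta}),&
\Eb\Delta&=O(s^{-\alpha-\eta}),\\
\Eb\Delta^2&=c\mu\sigma^2s^{-\alpha}+O(s^{-\alpha-\eta}),&
\Eb\bigl[\xi^2+\xi^3+|\Delta|^3\bigr]&=O(s^{-\alpha}).
\end{align*}
\end{lemma}

\begin{proof}
Let $G$ be a Lipschitz function on $[0,\infty)$ with $G(0)=0$ and at most polylogarithmic growth. We have $p(a)=ca^{-1-\alpha}(1+O(1/a))$, and the derivative of $v\mapsto G(v/s)v^{-1-\alpha}$ is $O(s^{-1}v^{-1-\alpha})$. Comparing the sum with an integral gives
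\begin{equation}\label{eq:riemann}
\Eb G(a/s)=c\,s^{-\alpha}\int_0^\infty G(v)v^{-1-\alpha}\D v+O(1/s).
\end{equation}
The substitution $x=1/(1+v)$ turns $v^{-1-\alpha}\D v$ into $\Pi^*(\D x)$.

By \eqref{eq:lambda} and \eqref{eq:fbar}, for a small $\eta>0$,
\[
\Delta=F\Bigl(\frac s{s+a}\Bigr)-cA(s+a)^{-\alpha}+\mathcal E,
\qquad|\mathcal E|\le C\,\frac{\sqrt{a\wedge s}}{a+s}+Cs^{-\alpha-\eta}.
\]
The error $\mathcal E$ is bounded and $\Eb|\mathcal E|=O(s^{-\alpha-\eta})$. Also, $\Eb(s+a)^{-\alpha}=s^{-\alpha}+O(s^{-2\alpha})$ and $|F(x)|\le C|\log x|$.

Now apply \eqref{eq:riemann} to the first three powers of $\log(1+v)$ and to the first two powers of $F(1/(1+v))$. The leading term of $\Eb\Delta$ vanishes by \eqref{eq:balance}. The cross terms in $\Eb\Delta^2$ are handled by the Cauchy--Schwarz inequality, after decreasing $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
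We have $H=0$ only if $R\equiv1$, that is, only if $\alpha=1/2$ and $f\equiv1$. If $F\equiv0$, then the boundedness of $f$ forces $d=2\alpha$ and $f\equiv1$. Then $A=0$ by \eqref{eq:balance}, and $\alpha=1/2$ by \eqref{eq:Pistar}. This proves the first assertion.

\emph{A martingale.} Let $M_j$ be the sum over $2\le i\le j$ of the variables $\Delta(s_{i-1},a_i)$, each centred by its conditional mean. Since $\sum_su(s)s^{-\alpha-\eta}<\infty$, the error terms of Lemma~\ref{lem:step} are almost surely summable along the walk. Thus \eqref{eq:wregular} and $g(s)\asymp s^{2\alpha}$ give
\begin{equation}\label{eq:V}
\sup_{j\ge1}\bigl|\log V_j-d\log s_j-M_j\bigr|<\infty,\qquad\text{almost surely}.
\end{equation}
Put $\Theta_j:=c\sum_{1\le i<j}s_i^{-\alpha}$. Up to almost surely bounded errors, $\langle M\rangle_j=\mu\sigma^2\Theta_j$ and $\log s_j=\mu\Theta_j+M_j'$, where $M'$ is a martingale with $\langle M'\rangle\le C\Theta$. If $\Theta_j$ stayed bounded, so would $s_j$. Hence $\Theta_j\to\infty$, and the martingale strong law gives, almost surely,
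\[
\log s_j\sim\mu\Theta_j,\qquad M_j=o(\log s_j),\qquad\langle M\rangle_j\sim\sigma^2\log s_j.
\]
As $\Theta$ has bounded increments, $\log s_{j}\sim\log s_{j-1}$.

Let $\tau(N):=J(N)+1$, which is a stopping time. Up to time $\tau(N)$, the expected sums of the cubed absolute increments of $M_j$ and of $\log s_j$, $j\ge2$, are at most
\[
C\sum_{1\le s\le N}u(s)s^{-\alpha}=O(\log N).
\]
The largest increments are therefore $o_\P(\sqrt{\log N})$. The functional central limit theorem gives, for a Brownian motion $\mathcal B$,
\begin{equation}\label{eq:fclt}
\Bigl(\frac{M_{\tau(N^t)}}{\sqrt{\log N}}\Bigr)_{0\le t\le1}\xrightarrow{d}(\sigma\mathcal B_t)_{0\le t\le1}.
\end{equation}
Moreover, by \eqref{eq:V}, uniformly over the $t\in[0,1]$ with $J(N^t)\ge1$,
\begin{equation}\label{eq:Vt}
\log V_{J(N^t)}=d\,t\log N+M_{\tau(N^t)}+o_\P(\sqrt{\log N}).
\end{equation}

\emph{Bounds on $Y$.} The ratios \eqref{eq:wregular} are bounded above and below, so Lemma~\ref{lem:renewal}(iii) yields
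\begin{equation}\label{eq:Yupper}
\Eb[Y_j\mid a_1,a_2,\dots]\le C\sum_{i\le j}V_i\,(a_i/s_i)^{2\alpha}.
\end{equation}
A direct summation gives $\Eb(a/(s+a))^{2\alpha}=O(s^{-\alpha})$. Hence $\sum_{i\le J(N)}(a_i/s_i)^{2\alpha}$ has mean $O(\log N)$. By Markov's inequality for the upper bound, and Lemma~\ref{lem:renewal}(i) and (iv) for the lower bound, for every fixed $t\in(0,1]$,
\begin{equation}\label{eq:sandwich}
\log V_{J(N^t)}-O_\P(1)\le\log Y_{J(N)}\le\max_{j\le J(N)}\log V_j+O_\P(\log\log N).
\end{equation}
Every $j$ in the maximum equals $J(N^t)$ for some $t\in[0,1]$.

\emph{The three cases.} Suppose that $d>0$. By \eqref{eq:fclt}, \eqref{eq:Vt} and the continuity of $\mathcal B$, the maximum in \eqref{eq:sandwich} equals $\log V_{J(N)}+o_\P(\sqrt{\log N})$. Therefore
\[
\frac{\log Y_{J(N)}-d\log N}{\sqrt{\log N}}\xrightarrow{d}\sigma\mathcal B_1.
\]

If $d=0$, we use the lower bound in \eqref{eq:sandwich} for $t$ in a finite grid and then refine the grid. This shows that $\log Y_{J(N)}/\sqrt{\log N}$ converges in law to $\sigma\max_{t\le1}\mathcal B_t$, which has the law of $\sigma|\mathcal B_1|$.

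If $d<0$, then almost surely $V_i\le s_i^{d/2}$ for all large $i$. The series $\sum_is_i^{d/2}(a_i/s_i)^{2\alpha}$ has mean at most $1+C\sum_su(s)s^{d/2-\alpha}<\infty$. By \eqref{eq:Yupper} and monotone convergence, $\sup_jY_j<\infty$ almost surely.

In each case \eqref{eq:close} transfers the conclusion to $\mathcal I_n$, and Lemma~\ref{lem:quantile} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}(iii)]
Here $f\equiv1$. By \eqref{eq:Pistar}, $A=-\Gamma(1-\alpha)/(c\,\Gamma(1-2\alpha))$. The formulas for $d$ and $\sigma$ now follow from \eqref{eq:balance} and \eqref{eq:F}, and $d<1$ because $H>0$.

It remains to check that $d>0$, which is clear for $\alpha<1/2$. For $\alpha>1/2$, log-convexity gives $\Gamma(\alpha)\Gamma(3-2\alpha)\ge\Gamma(2-\alpha)$, so
\[
d=2\alpha-2(2\alpha-1)\frac{\Gamma(2-\alpha)}{\Gamma(\alpha)\Gamma(3-2\alpha)}\ge2-2\alpha>0.
\]
Theorem~\ref{thm:regular}(i) therefore applies.
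\end{proof}

\subsection{The critical case}

\begin{proof}[Proof of Theorem~\ref{thm:beta}(ii)]
Let $h_m$ be the $m$th harmonic number and put $h:=h_{n-1}$. At $\beta=-1$,
\[
q(a,b)=\frac{B(a,b)}{h_{a+b-1}},\qquad p_m(a)=\frac m{a(m-a)h_{m-1}}.
\]
We take $p(a):=1/(ah)$ for $1\le a\le n-1$, and $N=\delta n$, $y=\delta'n$, with $\delta\le1/4$. For large $n$ a step exceeds $N$ with probability at least $1/h$, so $\Eb[J+1]\le h$.

For $m\ge n-N$ and $a\le N$, we have $p_m(a)/p(a)=1+O(a/n+\delta/h)$. Thus $\epsilon_1\le C\delta$, while $\epsilon_2\to\log(2/\delta)/\log(1/\delta')$. Hence \eqref{eq:close} holds again, and $n/s_J$ is tight for every fixed $\delta$.

Lemma~\ref{lem:renewal}(ii) gives
\[
w_j=\prod_{i=2}^j\frac h{h_{s_i-1}},
\]
which is nondecreasing for $j\le J$. We claim that
\begin{equation}\label{eq:Ycrit}
\log Y_J=\log w_J+2\log h+O_\P(1).
\end{equation}
By Lemma~\ref{lem:renewal}(iii), the conditional mean of $Y_J$ is at most $w_J(J+\sum_{j\le J}g(a_j))$. By Wald's identity,
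\[
\Eb\sum_{j\le J}g(a_j)\le\Eb[J+1]\sum_{1\le a\le N}u(a)\le\Eb[J+1]^2\le h^2.
\]
This proves the upper bound in \eqref{eq:Ycrit}.

For the lower bound, note that for $1\le s\le n-1$ the number $u(s)$ is the coefficient of $t^s$ in
\[
\frac1{1+h^{-1}\log(1-t)}=h\int_0^\infty e^{-hv}(1-t)^{-v}\D v.
\]
Using $\log(1+x)\ge x-x^2/2$, we obtain
\[
u(s)=\frac hs\int_0^\infty v\,e^{-hv}\prod_{i=1}^{s-1}\Bigl(1+\frac vi\Bigr)\D v
\ge\frac hs\int_0^1v\,e^{-v(h-h_{s-1})-1}\D v.
\]
Thus $g(s)\ge h^2/C$ for $y\le s\le N$, with $C$ depending on $\delta'$. Lemma~\ref{lem:renewal}(iv) completes the proof of \eqref{eq:Ycrit}.

We next compare $\log w_J$ with a sum of minima. Write $a_j=\min\{a:h_a\ge h(1-U_j)\}$, where the $U_j$ are independent and uniform on $(0,1)$, and put $\zeta_j:=\min_{i\le j}U_i$. For $j\ge2$ we have $\max_{i\le j}a_i\le s_j-1\le j\max_{i\le j}a_i$, and so
\[
h(1-\zeta_j)\le h_{s_j-1}\le h(1-\zeta_j)+1+\log j.
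\]
Consequently,
\[
\zeta_j-\frac{1+\log j}h\le\log\frac h{h_{s_j-1}}\le-\log(1-\zeta_j).
\]
Put $k:=\lfloor h/\log h\rfloor$ and $k':=\lfloor h\log h\rfloor$. Then $\P(J>k')\to0$, and
\[
\P(J<k)\le k\,\P(a_1>N)+\frac kN\,\Eb[a_1;a_1\le N]=O(k/h)\longrightarrow0.
\]
Since $\sum_j\zeta_j^2<\infty$ almost surely, we conclude that, with probability tending to one,
\begin{equation}\label{eq:minima}
\sum_{j\le k}\zeta_j-O_\P(1)\le\log w_J\le\sum_{j\le k'}\zeta_j+O_\P(1).
\end{equation}

The central limit theorem for such sums is classical \cite{Hog}, and here it has a short proof. The process $\sum_{j<k}\zeta_j+\log\zeta_k$ is a martingale in $k$. Its increments have conditional variance $2\zeta_j-\zeta_j^2$ and conditional third absolute moment $O(\zeta_j)$. It is therefore $O_\P(\sqrt{\log k})$. As $\log\zeta_k=-\log k+O_\P(1)$, we get $\sum_{j\le k}\zeta_j\sim\log k$ in probability, and the martingale central limit theorem gives
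\[
\frac{\sum_{j\le k}\zeta_j-\log k}{\sqrt{2\log k}}\xrightarrow{d}\mathcal N(0,1).
\]
Both $\log k$ and $\log k'$ equal $\log h+o(\sqrt{\log h})$, and $\log h=\log\log n+o(1)$. Combining \eqref{eq:close}, \eqref{eq:Ycrit} and \eqref{eq:minima}, we obtain
\[
\frac{\mathcal I_n-3\log\log n}{\sqrt{2\log\log n}}\xrightarrow{d}\mathcal N(0,1).
\]
Lemma~\ref{lem:quantile} concludes the proof.
\end{proof}

\subsection{The finite-activity case}

Let $\beta>-1$, and abbreviate $\theta:=\beta+1$, $m:=m_\beta$ and $\gamma:=\gamma_\beta$. Assign masses $X_v$ to the vertices of the infinite binary tree as follows. The root has mass $1$, and each mass is divided between the two children in independent $\mathrm{Beta}(\theta,\theta)$ proportions. As $n\to\infty$, the relative clade sizes in any fixed number of generations converge in law to the $X_v$. Also, $\Eb\sum_{|v|=1}X_v^t=m(t)$. Put
\[
S_v:=-\sum_{v'\preceq v}\log X_{v'},\qquad Q(L):=\#\{v:|v|\le2L,\ S_v\le L\},
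\]
where the sum is over $v$ and its ancestors.

\begin{lemma}[Counting vertices of low score]\label{lem:count}
Let $\delta>0$. For all large $L$:
\begin{enumerate}[(i)]
\item $\P\bigl(Q(L)>e^{(2\sqrt\gamma+\delta)\sqrt L}\bigr)\le e^{-L^{5/4}}$;
\item there is $k=O(\sqrt L)$ such that, with probability at least $2^{-k-1}$, at least $e^{(2\sqrt\gamma-\delta)\sqrt L}$ vertices of generation $k$ satisfy $S_v<L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda:=\sqrt{\gamma/L}$ and $Z_k:=\sum_{|v|=k}e^{-\lambda S_v}$. In $Z_k$, a proportion from generation $i$ appears with exponent $\lambda(k+1-i)$.

(i) Let $G_b(t):=\sum_{|v|=b}X_v^t$. We first show that, for fixed $t\in[0,1)$,
\begin{equation}\label{eq:Gb}
\|G_b(t)\|_\ell\le C_t\,\ell\,m(t)^b,\qquad\text{for }b\ge0\text{ and }\ell\ge2.
\end{equation}
Consider the martingale $\mathcal W_b:=G_b(t)/m(t)^b$. Given generation $b$, the variable $G_{b+1}(t)-m(t)G_b(t)$ is a sum of independent centred terms bounded by $X_v^t$. As $\sum_vX_v^{2t}\le G_b(t)$, Hoeffding's inequality gives
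\[
\|\mathcal W_{b+1}-\mathcal W_b\|_\ell\le C\sqrt\ell\,m(t)^{-b/2}\,\|\mathcal W_b\|_\ell^{1/2}.
\]
Since $m(t)>1$, the finite number $w:=\max_{b'\le b}\|\mathcal W_{b'}\|_\ell$ satisfies $w\le1+C_t\sqrt{\ell w}$. This proves \eqref{eq:Gb}.

Fix an integer $D$. Round each exponent in $Z_k$ down to an element of $\{0,1/D,\dots,1\}$, which can only increase $Z_k$. Each value below $1$ is used in at most $1+1/(D\lambda)$ consecutive generations, and $G_b(1)=1$. Applying Minkowski's inequality conditionally, block by block, we get from \eqref{eq:Gb} that, uniformly in $k$ and for $\ell=\lceil L\rceil$,
\[
\log\|Z_k\|_\ell\le\frac1{D\lambda}\sum_{i=0}^{D-1}\log m(i/D)+O_D(\log L).
\]
Now $Q(L)\le e^{\lambda L}\sum_{k\le2L}Z_k$. For large $D$, this gives $\|Q(L)\|_\ell\le e^{(2\sqrt\gamma+\delta/2)\sqrt L}$, and Markov's inequality proves (i).

(ii) Take $k=\lfloor1/\lambda\rfloor$. Then $\Eb Z_k=\prod_{i\le k}m(\lambda i)=e^{(\gamma+o(1))/\lambda}$. Tilt the law of the proportions along a fixed path by $e^{-\lambda S_v}$. They remain independent, so $S_v$ has variance $O(k^3)=o(L^2)$ and mean
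\[
-\sum_{i\le k}i\,(\log m)'(\lambda i)\sim-\frac1{\lambda^2}\int_0^1t\,(\log m)'(t)\,\D t=\frac\gamma{\lambda^2}=L.
\]
For every $\delta'>0$, the expected number of vertices of generation $k$ with $|S_v-L|<\delta'L$ is therefore at least $\exp((2-\delta'-o(1))\sqrt{\gamma L})$. This number never exceeds $2^k$, so it exceeds half its mean with probability at least $2^{-k-1}$. Replacing $L$ by $L/(1+\delta')$, with $\delta'$ small, proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}(i)]
A \emph{centroid} of $T_n$ is a vertex whose three branches each have at most $n/2$ leaves. There are one or two of them. Let $k^*$ be the number of $j\ge1$ with $|B_j|>n/2$. With probability tending to one, $k^*\ge1$ and the unique centroid is the vertex where $B_{k^*}$ splits. The fractions $a_j/|B_{j-1}|$ converge in law to independent copies $y_j$ of a variable $y\in(0,1/2)$ whose density is at most $Cy^{\theta-1}$.

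\emph{Upper bound.} For an edge $e$, let $x(e)\le1/2$ be the fraction of the leaves on its smaller side. Define the score of $e$ as the sum of $-\log x(e')$ over the edges $e'$ of the path from a centroid to $e$, including $e$. Let $\mathcal S_L$ be the set of edges of score at most $L$. All of them are within distance $2L$ of the centroid.

In the limit, the score of $\rho$ is at most $\sum_{j\le k^*}\log(2/y_j)$, and $\prod_{j\le k^*}(1-y_j)\ge1/2$. For $t<\theta$, the exponential moment of order $t$ of this sum is at most
\[
2^D\sum_{k\ge1}\Bigl(\Eb\bigl[(2/y)^t(1-y)^D\bigr]\Bigr)^k,
\]
which is finite for large $D$. Hence $\limsup_n\P(\rho\notin\mathcal S_L)\le C_te^{-tL}$.

Apart from at most $2L$ spine edges, $\mathcal S_L$ lies in at most $2L+3$ subtrees. These are the last offshoots before the centroid and the two subtrees of $B_{k^*}$. Given the spine up to the centroid, each is a beta-splitting tree with size of order $n$. In the limit, the edge above its vertex $v$ has score at least $S_v$. By Lemma~\ref{lem:count}(i), for large $L$,
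\[
\limsup_n\P\bigl(|\mathcal S_L|>e^{(2\sqrt\gamma+2\delta)\sqrt L}\bigr)\le e^{-\theta L}.
\]
Consider the rule which returns $\mathcal S_L$ unless this size is exceeded. It has error below $\eps$ for all large $n$ if $L=t^{-1}\log(1/\eps)+C_t'$ and $\eps$ is small. Letting $t\uparrow\theta$ and $\delta\downarrow0$ gives the upper bound. Boundedness for every $\eps$ follows by monotonicity in $\eps$.

\emph{Lower bound.} The event $E:=\{k^*=1,\ a_1\ge n/3\}$ has a positive limiting probability. On $E$, the root is one of the at most five edges which touch a centroid. For any rule $\mathcal S$, therefore,
\begin{equation}\label{eq:lowerfinite}
\P(\rho\notin\mathcal S)=\sum_T\sum_{e\notin\mathcal S(T)}P(T^e)
\ge\frac15\,\Eb\Bigl[\mathbf 1_E\sum_{e\notin\mathcal S(T_n)}\frac{P(T_n^e)}{P(T_n^\rho)}\Bigr].
\end{equation}
Up to a factor depending only on $n$, the probability $P(t)$ is the product, over the clades of $t$ of size $j\ge2$, of
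\[
\chi(j):=\frac{\Gamma(j+\theta)}{\Gamma(j+2\theta)\,\lambda_j}\sim\frac{j^{-\theta}}{\phi_\beta(\infty)};
\]
this is the Gibbs form of \cite{MPW}. Let $e$ be the edge above a vertex $v$ of generation $k$ in $O_1$, and let $n_0>\dots>n_k$ be the clade sizes on the way to it. In the limit, on $E$,
\[
\frac{P(T_n^e)}{P(T_n^\rho)}=\prod_{i=1}^k\frac{\chi(n-n_i)}{\chi(n_{i-1})}\ge3^{-\theta k}e^{-\theta S_v}.
\]
Given $a_1$, the subtree $O_1$ is independent of $E$. By \eqref{eq:lowerfinite} and Lemma~\ref{lem:count}(ii), rules returning fewer than $e^{(2\sqrt\gamma-\delta)\sqrt L}$ edges have error at least $e^{-\theta L-O(\sqrt L)}$ for all large $n$. Taking $L=(1-\delta)\theta^{-1}\log(1/\eps)$ and letting $\delta\downarrow0$ gives the lower bound.
\end{proof}

\subsection{Irreversibility and rigidity}

The steps of the root path are exchangeable. We show that the steps of the tagged chain are not, unless the model is PDA, and we turn this into a test which can be repeated on every scale.

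The successive decrements of the tagged chain started from $m$ form a composition $\mathcal C_{m-1}$ of $m-1$. By sampling consistency, $k$ of the $m-1$ items, chosen uniformly, induce a composition distributed as $\mathcal C_k$.

\begin{lemma}[Irreversibility]\label{lem:irrev}
If $\nu$ is not a multiple of $\nu_{-3/2}$, then there is $b\ge2$ such that
\[
\P(\mathcal C_{b+1}=(1,b))\ne\P(\mathcal C_{b+1}=(b,1)).
\]
\end{lemma}

\begin{proof}
The two probabilities are $(b+1)q(1,b+1)q(b,1)$ and $(b+1)q(b,2)$. Put $y_b:=r(b,1)$. By \eqref{eq:consistency}, they are equal exactly when
\[
y_{b+1}y_b=(y_b-y_{b+1})(y_1+\dots+y_b).
\]
This relation always holds for $b=1$. If it holds for all $b$, then $y_1$ determines all the $y_b$. These are the moments of the finite measure $x(1-x)\nu(\D x)$, so $\nu$ is determined up to a constant.

For $\nu_{-3/2}$ we have $y_{b+1}/y_b=(2b-1)/(2b)$ and $y_1+\dots+y_b=(2b-1)y_b$. Hence $\nu_{-3/2}$ is a solution.
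\end{proof}

\begin{lemma}[Estimates for the tagged chain]\label{lem:tagged}
Assume \eqref{eq:moment}, and let $1\le y<y'$.
\begin{enumerate}[(i)]
\item The expected number of clades with more than $y$ leaves is at most $Cny^{-\eta}$.
\item From any state above $y'$, the tagged chain avoids $(y,y']$ with probability at most $C(y/y')^\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:consistency},
\[
\sum_{k=1}^{j-1}\binom{j-2}{k-1}r(k,j-k)=r(1,1).
\]
The terms are symmetric under $k\mapsto j-k$, and $\binom{j-1}{k-1}\ge\binom{j-2}{k-1}$. The chain therefore jumps from $j$ into $[1,j/2]$ at rate at least $r(1,1)/2$. So, for $v\ge1$, it spends an expected time at most $C$ in $(v,2v]$.

By \eqref{eq:moment}, $\lambda_j\le Cj^{1-\eta}$, so the chain visits on average at most $Cv^{1-\eta}$ states in $(v,2v]$. The expected number of clades of size $j$ is $n/j$ times the probability of visiting $j$. Summing over dyadic ranges proves (i).

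For (ii) we may assume that $y'\ge4y$. From a state $j>y'$, the rate of jumping into $[1,y]$ is
\[
\int x\,\P\bigl(1+\mathrm{Bin}(j-1,x)\le y\bigr)\,\nu(\D x).
\]
For $x\le7/8$, the probability is at most $(y/(jx))^\eta$, because $\Eb[1/(1+\mathrm{Bin}(j-1,x))]\le1/(jx)$. For $x>7/8$, it is at most $2^j(1-x)^{3j/4}\le C(1-x)/j$. The rate is thus at most $C(y/j)^\eta$. Summing over the dyadic ranges above $y'$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Take $b$ from Lemma~\ref{lem:irrev}. Name the two compositions $\mathbf c$ and $\mathbf c'$ so that
\[
\kappa:=\P(\mathcal C_{b+1}=\mathbf c)-\P(\mathcal C_{b+1}=\mathbf c')>0.
\]
Put $N:=n^{1/3}$. For a large constant $L$, let
\[
y_i:=N^{1/2}L^i,\qquad D:=\Bigl\lfloor\frac{\log N}{2\log L}\Bigr\rfloor.
\]
We call the intervals $(y_{i-1},y_i]$, $1\le i\le D$, \emph{windows}.

\emph{The test.} Let $\mathcal R\subset\Nb$, and let $m_0>\dots>m_l$ be its points in window $i$. Arrange $m_0-m_l$ items in ordered groups of sizes $m_0-m_1,\dots,m_{l-1}-m_l$, and sample $b+1$ of them without replacement. Let $\Psi_i$ be the probability that the sample induces $\mathbf c$, minus the probability that it induces $\mathbf c'$. If there are fewer than $b+1$ items, put $\Psi_i:=0$. We say that $\mathcal R$ \emph{passes} if $\sum_i\Psi_i<\kappa D/2$.

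If an edge $e$ has a side of size at most $N^{1/2}$, let $\mathcal R(e)$ be the set of sizes, up to $N$, of the sides containing that one. Let $\mathcal S$ consist of those edges $e$ for which $\mathcal R(e)$ passes, together with all edges whose two sides both exceed $N^{1/2}$.

\emph{The root passes.} If $a_1>N^{1/2}$, then $\rho\in\mathcal S$. Otherwise, $\mathcal R(\rho)=\{s_1,s_2,\dots\}\cap[1,N]$.

Let $C_1,C_2,\dots$ be the smaller parts of independent copies of the root split of $[n]$. By \eqref{eq:consistency}, we can generate the spine by applying these splits in turn to the current clade, ignoring those which do not divide it. Stop at the first $j$ with $|C_1|+\dots+|C_j|>N$. Those among $C_1,\dots,C_j$ which have size at most $2N$ are pairwise disjoint, except with probability $O(N^2/n)$. In that case the offshoots before step $j$ are carried by $C_1,\dots,C_{j-1}$, and $s_j>N$.

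With probability tending to one, $\{s_1,s_2,\dots\}$ thus agrees on $[1,N]$ with the range of a renewal process. For a renewal process, condition on the extreme points in a window and on all points outside it. The gaps in the window are then exchangeable, and reversing their order changes the sign of $\Psi_i$. The $\Psi_i$ are therefore centred and uncorrelated. Chebyshev's inequality gives $\P(\rho\in\mathcal S)\to1$.

\emph{A typical leaf fails.} Let $\mathcal R$ be the range of the tagged chain started from $n$. Call window $i$ \emph{good} if the first state $m_0$ of the chain in $[1,y_i]$ exceeds $\sqrt L\,y_{i-1}$, and \emph{bad} otherwise. Condition on the chain up to that state, and suppose that the window is good.

A sample of $b+1$ of the $m_0-1$ remaining items induces a copy of $\mathcal C_{b+1}$. Given the whole chain, the sample lies in the groups of the window with probability at least $1-(b+1)m_l/m_0$. By Lemma~\ref{lem:tagged}(ii), we have $m_l\le L^{1/4}y_{i-1}$ except with probability $CL^{-\eta/4}$. The conditional mean of $\Psi_i$ is therefore at least
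\[
\kappa-2(b+1)\bigl(L^{-1/4}+CL^{-\eta/4}\bigr),
\]
which is at least $3\kappa/4$ for large $L$.

If window $i$ is bad, then the chain jumps over $(\sqrt L\,y_{i-1},y_i]$. Fix $k$ windows. If they are all bad, group them according to the jump responsible, which can be done in at most $2^k$ ways. A jump responsible for $j$ windows crosses an interval whose endpoints have ratio at least $L^{j/2}$. By Lemma~\ref{lem:tagged}(ii) and the strong Markov property, the $k$ windows are all bad with probability at most $(2CL^{-\eta/2})^k$. For large $L$, the probability of more than $\kappa D/16$ bad windows is thus at most $e^{-D}$.

Outside this event, the conditional means of the $\Psi_i$ add up to at least $5\kappa D/8$. By Azuma's inequality, with the windows taken from the top down,
\[
\P(\mathcal R\text{ passes})\le e^{-D}+e^{-\kappa^2D/512}\le n^{-\delta_1}
\]
for some $\delta_1>0$ and all large $n$.

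\emph{The size of $\mathcal S$.} Every edge has a side which is a clade. By Lemma~\ref{lem:tagged}(i), the expected number of edges whose two sides exceed $N^{1/2}$ is at most $CnN^{-\eta/2}$.

Each remaining edge lies in a maximal side of size at most $N^{1/2}$. Within such a side, all edges pass or fail together, and there are at most twice as many edges as leaves. For a leaf in $B_{J(N)}$, the set $\mathcal R(e)$ of its edge is the range of its tagged chain in $[1,N]$. At most $N$ leaves lie outside $B_{J(N)}$. Therefore
\[
\Eb|\mathcal S|\le CnN^{-\eta/2}+2N+2n^{1-\delta_1}.
\]
By Markov's inequality, there is $\delta>0$ such that $|\mathcal S|\le n^{1-\delta}$ with probability tending to one. The rule which returns $\mathcal S$ on this event, and the empty set otherwise, proves the theorem.
\end{proof}

\appendix
\section{The nonreal zeros for positive beta}

Let $\beta=n_\beta+\theta$, with $n_\beta$ odd and $\theta\in(0,1)$. For an integer $k\ge0$ and $s\in(0,1-\theta)$, put
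\[
x:=k+1+s,\qquad y:=\beta+2,\qquad
G(x):=\frac{\Gamma(x)}{\Gamma(x+\beta+1)},\qquad
S(s):=\frac{\sin\pi s}{\sin\pi(\theta+s)}.
\]
We use two facts from \cite[Propositions~B.4 and~B.6, and the proof of the former]{CMS}. First, apart from the simple zero at the origin, the real zeros of $\phi_\beta$ correspond, with multiplicities, to the solutions of
\begin{equation}\label{eq:zero}
S(s)\,G(x)=G(y),
\end{equation}
and for every $k$ there is at least one solution. Second, if $M_k$ is the total multiplicity of the solutions for a given $k$, then the number of nonreal zeros is $n_\beta+1-\sum_{k\ge0}(M_k-1)$.

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Put
\[
h(x):=-\frac{G'(x)}{G(x)}=\psi(x+\beta+1)-\psi(x)=\sum_{j\ge0}\frac{\beta+1}{(x+j)(x+j+\beta+1)}.
\]
It suffices to show that $S'(s)/S(s)>h(x)$ at every solution of \eqref{eq:zero}. Every solution is then a simple upcrossing, so $M_k=1$ for all $k$.

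The function $h$ decreases, whereas $x^2h(x)$ increases. At a solution,
\begin{equation}\label{eq:logS}
\log S=\int_y^xh(v)\,\D v.
\end{equation}
The addition formulas give
\[
\frac{S'}S=\pi\,\frac{S+S^{-1}-2\cos\pi\theta}{\sin\pi\theta}.
\]
Minimising first over $\theta$ and then, separately, over $S$, we obtain the two bounds
\begin{equation}\label{eq:twobounds}
\frac{S'}S\ge\pi|S-S^{-1}|\ge2\pi|\log S|,\qquad
\frac{S'}S\ge2\pi\tan\frac{\pi\theta}2\ge\pi^2\theta.
\end{equation}

Suppose first that $|x-y|\ge1/5$. If $x>y$, then $|\log S|\ge h(x)/5$. If $x<y$, then, since $x\ge1$,
\[
|\log S|\ge h(x)\int_x^{x+1/5}(x/v)^2\,\D v\ge h(x)/6.
\]
As $2\pi>6$, the first bound in \eqref{eq:twobounds} proves the claim.

Now let $|x-y|<1/5$. Since $\psi'(v)\le1/(v-1)$ and $\beta>1$, between $x$ and $y$ we have
\[
h\le\log\Bigl(1+\frac{\beta+1}{\beta+4/5}\Bigr)\le\log\frac{19}9<\frac34.
\]
If $\theta\ge1/10$, the second bound in \eqref{eq:twobounds} proves the claim.

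If $\theta<1/10$, we show that no such solution exists. Note that $S-1$ has the sign of $s-(1-\theta)/2$, and by \eqref{eq:logS} it also has the sign of
\[
x-y=k-n_\beta-1+s-\theta.
\]
There are two possibilities. If $k=n_\beta$, then $s>4/5$ and $x<y$, and the two signs disagree. If $k=n_\beta+1$, then $s<3/10$. Hence $S<1$, so $x<y$, that is, $s<\theta$. But then
\[
S<\frac{\sin\pi s}{\sin2\pi s}<\frac1{2\cos(\pi/10)}<0.53,
\]
whereas \eqref{eq:logS} gives $|\log S|\le3/20$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{ABFKLT24}
\bibitem[ABFKLT24]{ABFKLT} L.~Addario-Berry, C.~Fontaine, R.~Khanfir, L.-R.~Langevin, and S.~T\^etu. Optimal root recovery for uniform attachment trees and $d$-regular growing trees. arXiv:2411.18614.
\bibitem[ACHZ08]{ACHZ} E.~Arias-Castro, E.~Cand\`es, H.~Helgason, and O.~Zeitouni. Searching for a trail of evidence in a maze. \emph{Ann. Statist.} 36:1726--1757, 2008.
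\bibitem[AJ25]{AJ} D.~Aldous and S.~Janson. The critical beta-splitting random tree II: Overview and open problems. arXiv:2303.02529.
\bibitem[Ald96]{Ald} D.~Aldous. Probability distributions on cladograms. In \emph{Random Discrete Structures}, IMA Vol. Math. Appl. 76, pages 1--18. Springer, 1996.
\bibitem[AP25]{AP} D.~Aldous and B.~Pittel. The critical beta-splitting random tree I: Heights and related results. \emph{Ann. Appl. Probab.} 35:158--195, 2025.
\bibitem[BDL17]{BDL} S.~Bubeck, L.~Devroye, and G.~Lugosi. Finding Adam in random growing trees. \emph{Random Structures Algorithms} 50:158--172, 2017.
\bibitem[BF06]{BF} M.~Blum and O.~Fran\c cois. Which random processes describe the tree of life? A large-scale study of phylogenetic tree imbalance. \emph{Syst. Biol.} 55:685--691, 2006.
\bibitem[CMS26]{CMS} Y.~R.~Chorbadzhiyska, M.~Minchev, and M.~Savov. Asymptotics for beta-splitting trees via homogeneous fragmentations and meromorphic potential theory. arXiv:2608.18320.
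\bibitem[GP05]{GP} A.~Gnedin and J.~Pitman. Regenerative composition structures. \emph{Ann. Probab.} 33:445--479, 2005.
\bibitem[Hel82]{Hel} I.~Helland. Central limit theorems for martingales with discrete or continuous time. \emph{Scand. J. Statist.} 9:79--94, 1982.
\bibitem[HMPW08]{HMPW} B.~Haas, G.~Miermont, J.~Pitman, and M.~Winkel. Continuum tree asymptotics of discrete fragmentations and applications to phylogenetic models. \emph{Ann. Probab.} 36:1790--1837, 2008.
\bibitem[H\"og72]{Hog} T.~H\"oglund. Asymptotic normality of sums of minima of random variables. \emph{Ann. Math. Statist.} 43:351--353, 1972.
\bibitem[HPW09]{HPW} B.~Haas, J.~Pitman, and M.~Winkel. Spinal partitions and invariance under re-rooting of continuum random trees. \emph{Ann. Probab.} 37:1381--1411, 2009.
\bibitem[Lyo97]{Lyo} R.~Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, IMA Vol. Math. Appl. 84, pages 217--221. Springer, 1997.
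\bibitem[Ma26]{Ma} H.~Ma. The height of discrete-time critical beta-splitting trees. arXiv:2609.14329.
\bibitem[MPW08]{MPW} P.~McCullagh, J.~Pitman, and M.~Winkel. Gibbs fragmentation trees. \emph{Bernoulli} 14:988--1002, 2008.
\bibitem[SM01]{SM} M.~Steel and A.~McKenzie. Properties of phylogenetic trees generated by Yule-type speciation models. \emph{Math. Biosci.} 170:91--112, 2001.
\bibitem[Ste12]{Ste} M.~Steel. Root location in random trees: a polarity property of all sampling consistent phylogenetic models except one. \emph{Mol. Phylogenet. Evol.} 65:345--348, 2012.
\bibitem[SZ11]{SZ} D.~Shah and T.~Zaman. Rumors in a network: who's the culprit? \emph{IEEE Trans. Inform. Theory} 57:5163--5181, 2011.
\end{thebibliography}

\end{document}
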